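# The Price of Causality in Smart Meter Privacy and Lossy Source Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rechargeable battery can hide a household's demand from a smart meter, but it must be operated without knowledge of future demand. Li, Khisti and Mahajan found the minimum leakage rate for i.i.d. demand and gave a dynamic program for Markov demand. We treat arbitrary demand by comparison with the leakage rate $r$ of the best offline policy, which is a classical rate-distortion function.

We show that a deterministic online policy with the same battery leaks $O(r\log(1/r))$ as $r\to0$. With a battery $k$ times larger, the factor $\log(1/r)$ falls to $(\log(1/r))^{2/(k+1)}$ for odd $k$ and to $(\log(1/r)/\log\log(1/r))^{2/k}$ for even $k$. Each order is exact in the worst case, even for randomized policies.

Under a mean-square constraint, the problem becomes causal source coding. For every source, causal codes attain distortion $(1+\eta)D$ at rate $O(\log^2(2/\eta))\,R(D)$, where $R$ is Shannon's rate-distortion function. They attain distortion $D$ at rate $O(R(D)\log^2(2+1/R(D)))$. Both squared logarithms are necessary.

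## I. Introduction

Smart meter readings are detailed enough to reveal what happens inside a home. A battery placed behind the meter allows the reported consumption to differ from the true demand [2], [3]. The remaining loss of privacy is measured by the mutual information rate between the two, called the leakage rate. The basic question is how small a given battery can make this rate.

Li, Khisti and Mahajan [1] answered the question by a single-letter formula for i.i.d. demand and reduced it to a dynamic program for Markov demand. Real demand has memory on many time scales and need not be Markov or stationary. If the future were known, the answer for any demand would be a rate-distortion function. What remains to be understood is the cost of not knowing the future.

We first recall the related work. Giaconi, Gündüz and Poor [4] obtained formulas for zero and infinite storage in the presence of renewable energy. Arrieta, Esnaola and Effros [5], [6] allowed arbitrary demand. With a battery of size $B$ and peak demand $m_x$, their policies leak about $m_x/(B+1)$ bits per step. These policies use forecasts, and the guarantee is that of the least favorable demand.

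The same obstacle appears in causal source coding. Neuhoff and Gilbert [7] solved that problem for memoryless sources, and Linder and Zamir [8] solved it for stationary sources at high resolution. For general sources, dithered quantization comes within $0.754$ bit per sample of Shannon's limit [9], [10]. Derpich and Østergaard [11] sharpened the bounds for Gaussian sources and recorded the price of causality for general sources and rates as an open problem. Atay, Chandrasekaran and Kostina [13] recently approached the nonanticipative rate-distortion function [12] to within a logarithmic term plus a constant. Causal quantization with a hard error bound is studied in [14]. Additive constants are uninformative when the rate is far below one bit per sample, as it is for a large battery or a finely sampled signal.

This paper makes two contributions. First, we determine the worst-case order of the online leakage in terms of the offline leakage, whenever the online battery is at least as large as the offline one. Second, we determine the worst-case order of the causal coding rate in terms of Shannon's function under squared error. The upper bounds need no Markov, mixing or stationarity assumption. To our knowledge, no multiplicative comparison was known for general sources in either problem.

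Both upper bounds come from one construction. The encoder answers yes/no questions about the past, preferring those whose entropy is comparable to the information they give about a fixed offline solution. The total of that information is at most the offline rate.

Several ingredients have antecedents. The accounting resembles the information ratio of Russo and Van Roy [15]. The alternative between a good threshold and doubly exponential tails appears in Indyk's work on nearest neighbors in $\ell_\infty$ [16]. Our passage from level sets to correlations is in the spirit of Cheeger's inequality and of Bilu and Linial [17]. The Gaussian example rests on the classical unboundedness of triangular truncation [18].

### A. Notation

Logarithms are natural unless a base is shown. We write $X^t=(X_1,\dots,X_t)$, and $1_E$ is the indicator of an event $E$. The binary entropy function $h$ satisfies
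$$h(p)\le 2p\log(1/p)\le 2\sqrt p,\qquad 0<p\le 1/2.\tag{1}$$
For a fair sign $\varepsilon\in\{\pm1\}$ and any random variable $W$, Pinsker's inequality gives
$$\mathbb E\big[\mathbb E[\varepsilon\mid W]^2\big]\le 2I(\varepsilon;W).\tag{2}$$
For real random sequences of length $T$, put $\langle F,G\rangle=\sum_{t\le T}\mathbb E F_tG_t$ and $\|F\|^2=\langle F,F\rangle$.

## II. Problem Formulation and Main Results

### A. Model and problem formulation

We use the model of [1], with no assumption on the law of the demand. At time $t$ the demand is $X_t\in\{0,\dots,m_x\}$ and the consumption is $Y_t\in\{0,\dots,m_y\}$, where $1\le m_x\le m_y$. The charge of a battery of size $B\ge1$ must satisfy
$$S_{t+1}=S_t+Y_t-X_t\in\{0,\dots,B\}.\tag{3}$$
The initial charge $S_1\in\{0,\dots,B\}$ has any law and is independent of the demand.

An *offline policy* is a conditional law of the consumption, given $S_1$ and the entire demand sequence, under which (3) holds. It is *online* if $Y_t$ is a function of $S_1$, $X^t$ and an independent random seed. The online policies are those considered in [1]. A *deterministic* online policy uses no seed.

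The leakage of a policy $\mathbf q$ over horizon $T$ is
$$L_T(\mathbf q)=\frac1T I(X^T,S_1;Y^T).$$
Let $L^{\rm off}(B)$ and $L^{\rm on}(B)$ be the infima of $\limsup_T L_T(\mathbf q)$ over offline and online policies, respectively.

**Problem 1.** For battery sizes $K\ge B$, determine
$$\Psi_{B,K}(r)=\sup\{L^{\rm on}(K):L^{\rm off}(B)\le r\},$$
where the supremum is over all demand laws.

### B. Example: one deviation per frame

Let $B=1$ and divide time into frames of $n$ steps. The demand is $1$, except that it is $1+\sigma$ at a random interior step of each frame and $1-\sigma$ at the last step. Here $\sigma$ is a fair sign.

An offline policy fills or empties the battery at the start of the frame, according to $\sigma$, and then draws one unit per step. It leaks $O(1)$ nats per frame. An online policy that keeps the battery empty must react to an upward deviation immediately. This discloses the time of the deviation and costs order $\log n$ nats.

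One might hope to conceal the reaction by charging and discharging at random. Section IV shows, for demands of this kind, that doing so does not improve the order.

### C. Main results for a finite battery

The first result converts any offline policy into an online one.

**Theorem 1.** *Let $k\ge1$ be an integer, $j=\lceil k/2\rceil$, and $\rho\ge2$. Put*
$$p_0=\begin{cases}1/2,&k\text{ odd},\\ 1/(2\rho),&k\text{ even},\end{cases}\qquad \delta=p_0^{\,\rho^j}.$$
*For every demand, every offline policy $\mathbf q$ with battery $B$, and every $K\ge kB$, there is a deterministic online policy with battery $K$ whose consumption satisfies, for all $T$,*
$$\frac1T H(Y^T)\le 2\rho L_T(\mathbf q)+2h(2\delta)+\frac{\log(K+1)}T.\tag{4}$$

See Section III for the proof. The left side of (4) bounds the leakage of the new policy. Optimizing $\rho$ gives the correct order for every pair of battery sizes.

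**Theorem 2.** *Fix the alphabets and $K\ge B$. Let $k=\lfloor K/B\rfloor$ and*
$$\Phi_k(r)=\begin{cases}\big(\log(1/r)\big)^{2/(k+1)},&k\text{ odd},\\[2mm] \left(\dfrac{\log(1/r)}{\log\log(1/r)}\right)^{2/k},&k\text{ even}.\end{cases}$$
*Then, as $r\to0$,*
$$\Psi_{B,K}(r)=\Theta\big(r\,\Phi_k(r)\big),$$
*with constants depending only on $k$. Deterministic policies attain the upper bound. The lower bound holds for a binary demand and all randomized online policies.*

See Section IV for the proof.

### D. Main result for a mean-square constraint

Now allow real-valued consumption, and replace the capacity limit by a bound on the mean-square deviation of the charge from a set point. The cumulative supply must then reproduce the cumulative demand within a given mean-square error. We state the result for an arbitrary real source $A^T$ with finite second moments.

A *causal code* produces discrete messages $M_t$ from $A^t$, and reproductions $Z_t$ from $M^t$. As in [7], rate is measured by entropy and time sharing is allowed. Thus both ends may use a finite-valued variable $Q$ independent of the source, and the rate is $H(M^T\mid Q)/T$.

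Under the constraint $\|A-Z\|^2\le TD$, define:

- $R_T(D)$, the infimum of $I(A^T;Z^T)/T$ over all joint laws;
- $R^{\rm na}_T(D)$, the same infimum when each $Z_t$ is a function of $A^t$ and an independent seed;
- $R^{\rm c}_T(D)$, the infimum of the rates of causal codes.

Then $R_T\le R_T^{\rm na}\le R_T^{\rm c}$.

**Theorem 3.** *There are absolute constants $c,c'>0$ such that the following hold.*

1. *For every source, every $T$, every $D>0$ and every $\eta\in(0,1]$,*
$$R^{\rm c}_T((1+\eta)D)\le c\log^2(2/\eta)\,R_T(D).$$
2. *For every source, every $T$ and every $D>0$,*
$$R^{\rm c}_T(D)\le c\,R_T(D)\log^2\!\Big(2+\frac1{R_T(D)}\Big),$$
*where the right side is zero if $R_T(D)=0$.*
3. *There are a stationary Gaussian source and levels $D_n>0$ such that, for all large $n$ and all multiples $T$ of $n$,*
$$R_T(D_n)\le\frac1n,\qquad R_T^{\rm na}\big((1+\tfrac1n)D_n\big)\ge c'\,\frac{\log^2n}{n}.$$

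Part 3 shows that parts 1 and 2 have the best possible order. See Section V for the proof.

The constants do not depend on $T$, so the bounds are uniform in the horizon and the sampling rate. Part 1 also holds for vector sources, with the same constant in every dimension: list the coordinates as successive samples.

### E. Salient features of the results

By (1) and Theorem 1,
$$L^{\rm off}(B)\le r\ \text{ and }\ \delta\le r^2\quad\Longrightarrow\quad L^{\rm on}(K)\le(2\rho+6)r\quad(K\ge kB).\tag{5}$$

**Property 1.** *If $r=L^{\rm off}(B)\in(0,1/2]$, then*
$$r\le L^{\rm on}(B)\le6r\log(e/r).$$
*In particular, for $a>0$, one of the two leakage rates is $B^{-a+o(1)}$ as $B\to\infty$ if and only if the other is.*

*Proof.* Take $k=1$ and $\rho=3\log(1/r)$ in (5). ∎

**Property 2.** *If $L^{\rm off}(B)\le r$, $j\ge1$ and $2^j\ge3\log(1/r)$, then $L^{\rm on}((2j-1)B)\le10r$.*

*Proof.* Take $k=2j-1$ and $\rho=2$ in (5). ∎

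So enlarging the battery by a factor $O(\log\log(1/r))$ replaces a perfect forecast, up to a factor of ten in leakage. By Theorem 2, no fixed enlargement gives a constant factor.

The offline benchmark can itself be bounded without optimization. Let $A_t=X_1+\dots+X_t$, let $A'$ be an independent copy of $A$, and set
$$\varphi_T(B)=-\frac1T\,\mathbb E\log\mathbb P\Big(\max_{t\le T}|A'_t-A_t|\le B\ \Big|\ A^T\Big).$$

**Property 3.** *Every policy with battery $B$ has $L_T\ge\varphi_T(B)$. Some offline policy with battery $2B$ has $L_T\le\varphi_T(B)+T^{-1}\log(2B+1)$.*

This is the usual comparison between quantization and randomly centered small balls; compare [19]. A proof is in Appendix A. Together with Theorem 1, it bounds the online leakage of any demand from both sides in terms of $\varphi_T$.

## III. Proof of Theorem 1

We first restate the battery constraint as a tracking constraint. We then describe the questions used by the encoder and show that $A_t$ is concentrated once no efficient question remains.

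### A. An equivalent tracking problem

Let $A_t=X_1+\dots+X_t$. A *$B$-tracker* is an integer process $C$, jointly distributed with $A$, such that $A_t\le C_t\le A_t+B$ for all $t$.

**Lemma 1.**

1. *A policy with battery $B$ gives a $B$-tracker $C_t=S_1+Y_1+\dots+Y_t$ with $I(A^T;C^T)\le TL_T$.*
2. *A $B$-tracker $Z$ gives a policy with battery $B$ in which $Y^t$ is a function of $(S_1,Z^t)$. For this policy,*
$$H(Y^T)\le H(Z^T)+\log(B+1),\qquad TL_T\le I(A^T;Z^T)+\log(B+1).$$

*Proof.* For part 1, note that $C_t-A_t=S_{t+1}$ and
$$I(A^T;C^T)\le I(X^T;S_1,Y^T)=I(X^T;Y^T\mid S_1)\le TL_T.$$

For part 2 we clip the increments; compare [6]. Put $C_0=S_1$, let $C_t$ be the point of $[C_{t-1},C_{t-1}+m_x]$ nearest to $Z_t$, and set $Y_t=C_t-C_{t-1}$. This interval contains $C_{t-1}+X_t$, so $C_t$ lies between $Z_t$ and $C_{t-1}+X_t$. By induction both points belong to $[A_t,A_t+B]$, and so does $C_t$. The bounds follow by data processing, with $S_1$ independent of $(A,Z)$. ∎

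### B. Efficient questions

In this subsection $A^T$ is any finite-valued source, and $C^T$ is any process jointly distributed with it. The encoder knows their joint law but does not observe $C$.

At each time $t$, the encoder answers a finite sequence of questions about $A^t$. The preceding answers, called the *history*, determine the next question and when to pass to time $t+1$. At a history $\omega$ and time $t$, call an event $E$ determined by $A^t$ a *$\kappa$-efficient question* if
$$I(1_E;C_t\mid\omega)>\kappa\,h(\mathbb P(E\mid\omega)).$$
Either answer to such a question strictly reduces the support of $A^t$. Hence only finitely many can be asked at time $t$.

By the chain rule, the entropy of the full transcript is
$$\sum_\omega\mathbb P(\omega)H(\text{next answer}\mid\omega).\tag{6}$$

**Lemma 2.** *The $\kappa$-efficient questions contribute at most $I(A^T;C^T)/\kappa$ to (6).*

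*Proof.* Their contribution is at most
$$\frac1\kappa\sum_\omega\mathbb P(\omega)I(\text{next answer};C^T\mid\omega)=\frac1\kappa I(\text{transcript};C^T).$$
The transcript is a function of $A^T$. ∎

### C. Concentration

**Lemma 3.** *Let $A,C$ be finite-valued integer random variables with $A\le C\le A+B$. Suppose that*
$$I(1_E;C)\le h(\mathbb P(E))/(2\rho)\tag{7}$$
*for every event $E$ determined by $A$. Then, with $k$ and $\delta$ as in Theorem 1, some integer $z$ satisfies $\mathbb P(A\notin[z-kB,z])\le2\delta$.*

*Proof.* Suppose $E\subseteq F$, where $E$ is determined by $A$, $F$ is determined by $C$, and $\mathbb P(F)\le p\le1/2$. If $p'=\mathbb P(E)>0$, the law of $C$ given $E$ is supported on $F$. Hence, by (7) and (1),
$$p'\log\frac1p\le I(1_E;C)\le\frac{p'}\rho\log\frac1{p'}.$$
Therefore $\mathbb P(E)\le p^\rho$.

For every $a$ we have the inclusions
$$\{C>a+B\}\subseteq\{A>a\}\subseteq\{C>a\},$$
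$$\{C<a-B\}\subseteq\{A<a-B\}\subseteq\{C<a\}.$$
Suppose that $\mathbb P(C>a_+)\le p_0$ and $\mathbb P(C<a_-)\le p_0$. Applying the preceding observation $j$ times on each side gives
$$\mathbb P(A>a_++(j-1)B)\le\delta,\qquad \mathbb P(A<a_--jB)\le\delta.$$
The remaining interval has length $a_+-a_-+(2j-1)B$. It suffices to choose $a_\pm$ so that this equals $kB$.

If $k=2j-1$, take both to be a median of $C$.

If $k=2j$, let $m$ be a median of $A$, and take $a_-=m$ and $a_+=m+B$. The event $E=\{A>m\}$ has probability at most $1/2$ and is certain when $C>m+B$. Thus
$$\mathbb P(C>m+B)\log2\le I(1_E;C)\le\frac{\log2}{2\rho}.$$
Similarly, $\{A<m\}$ is certain when $C<m$, so $\mathbb P(C<m)\le1/(2\rho)$. ∎

### D. The online policy

Let $C$ be the tracker associated with $\mathbf q$. At time $t$ the encoder proceeds as follows, resolving all choices by a fixed rule.

1. Answer $1/(2\rho)$-efficient questions until none remains.
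2. Apply Lemma 3 to the law of $(A_t,C_t)$ given the history, obtaining $z$.
3. Answer the test "is $A_t\in[z-kB,z]$?" If so, put $Z_t=z$ and pass to time $t+1$. Otherwise return to step 1.

A failed test reduces the support of $A^t$, so the procedure ends. The process $Z$ is a $kB$-tracker, and hence a $K$-tracker. Each $Z_t$ is determined by the transcript up to time $t$, which is a function of $X^t$.

Each test fails with conditional probability at most $2\delta\le1/2$. Thus the expected number of tests per time step is at most two, and each has conditional entropy at most $h(2\delta)$. Lemma 2 gives
$$H(Z^T)\le2\rho I(A^T;C^T)+2Th(2\delta).$$
The two parts of Lemma 1 now yield (4). The construction does not depend on $T$. ∎

## IV. Proof of Theorem 2

Put $j=\lceil k/2\rceil$. All constants in this section depend only on $k$.

### A. Achievability

The condition $\delta\le r^2$ reads $\rho^j\log(1/p_0)\ge2\log(1/r)$. For small $r$, it holds when $\rho$ is a sufficiently large constant multiple of $\Phi_k(r)$. The upper bound follows from (5).

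### B. A demand with nested time scales

For the converse, we make the cumulative demand climb or descend a short ladder. An offline policy needs to know the time of each step only roughly. An online policy cannot tell how soon the next step will come, or whether it will come at all.

Let $\rho$ be a large integer, and set
$$(\alpha,\ell)=\begin{cases}(1/4,\ 1),&k\text{ odd},\\(\rho^{-2},\ \lceil\log\rho\rceil),&k\text{ even},\end{cases}\qquad N_i=\ell\rho^i,\qquad N=\sum_{i=1}^jN_i.$$

Divide time into *slots* of $2B$ steps, and group the slots into *frames* of $n\ge2^N+j+2$ slots. A frame consists of one opening slot, then $2^N$ active slots, then closing slots. Label the active slots in order by $N$-digit binary numbers. Split the digits into groups of sizes $N_1,\dots,N_j$, most significant first.

Each frame has an independent copy of $\Omega=(\sigma,\zeta,\tau_1,\dots,\tau_{j+1})$, whose three parts are independent:

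- $\sigma$ is a fair sign.
- $\mathbb P(\zeta=i)=\alpha\rho^{1-i}$ for $1\le i\le j$, and $\zeta=0$ otherwise. In particular $\mathbb P(\zeta=0)\ge1/2$.
- $\tau_1$ is a uniform active slot. To obtain $\tau_{i+1}$ from $\tau_i$, flip a uniformly chosen digit of group $i$ and redraw all less significant digits uniformly.

Let $d$ be the largest $i\le\zeta$ for which $\tau_1<\dots<\tau_i$, with $d=0$ when $\zeta=0$. The height of the ladder in active slot $s$ is
$$\lambda(s)=\#\{i\le d:\tau_i\le s\}.$$

Put $o=1$ if $k$ is even and $\sigma=+1$, and $o=0$ otherwise. Define a level $U$ equal to $o$ in the opening slot and to $o+\sigma\lambda(s)$ in active slot $s$. In the closing slots, $U$ returns to zero by unit steps and stays there. When $\lambda(s)=j$, the level is $k+1-j$ if $\sigma=+1$ and $-j$ if $\sigma=-1$.

Number all slots by $\nu=1,2,\dots$, and put $U_0=0$. Then
$$\xi_\nu=1+U_\nu-U_{\nu-1}\in\{0,1,2\}.$$
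The demand in slot $\nu$ is the word $w_{\xi_\nu}$, where $w_\xi$ consists of $\xi B$ ones followed by $(2-\xi)B$ zeros. The cumulative demand at the end of that slot is $B(\nu+U_\nu)$.

### C. Offline leakage

**Proposition 1.** *For this demand, $L^{\rm off}(B)\le c_1\alpha\ell/(2Bn)$.*

*Proof.* For $1\le i<d$, let $\theta_i$ be $\tau_{i+1}$ with all digits after group $i$ set to zero. Then $\tau_i<\theta_i\le\tau_{i+1}$. Let $\Gamma$ consist of $d$ and, if $d\ge1$, of $\sigma,\theta_1,\dots,\theta_{d-1}$.

The number $\#\{i<d:\theta_i\le s\}$ equals $\lambda(s)$ or $\lambda(s)-1$. If $d\ge1$, then $\Gamma$ determines $U$ outside the active slots. If $d=0$, then $U\in\{0,1\}$ throughout the frame. In all cases, $\Gamma$ determines integers $W_\nu$ with $U_\nu\le W_\nu\le U_\nu+1$.

Since $\mathbb P(d>i)\le2\alpha\rho^{-i}$ and $\theta_i$ has at most $2\ell\rho^i$ free digits,
$$H(\Gamma)\le h(2\alpha)+2\alpha\log(2j)+4j\alpha\ell\le c_1\alpha\ell.$$

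The sequence $\nu+W_\nu$ is a $1$-tracker for the demand $(\xi_\nu)$. Lemma 1, with initial charge zero, turns it into a consumption sequence in $\{0,1,2\}$ determined by the descriptions $\Gamma$. Expand that sequence using the words $w_0,w_1,w_2$.

These words are ordered coordinatewise. Therefore, within each slot, the charge moves monotonically between values in $\{0,B\}$. This gives a $B$-tracker for $X$ with entropy at most $c_1\alpha\ell$ per frame. Another application of Lemma 1 completes the proof. ∎

### D. Online leakage

We need the fact that a bounded function cannot differ systematically to the right and left of a random point, over many scales, without revealing much about that point.

**Lemma 4.** *Let $\beta$ be a uniform $m$-digit binary number, and let $v:\{0,1\}^m\to[-1,1]$ be a random function jointly distributed with $\beta$. Using fresh randomness, obtain $\beta'$ by flipping a uniformly chosen digit of $\beta$ and redrawing all less significant digits. Then*
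$$\mathbb E[\operatorname{sgn}(\beta'-\beta)\,v(\beta')]\le\frac{1+3\sqrt{2I(\beta;v)}}{\sqrt m}.$$

See Appendix B for the proof.

**Proposition 2.** *For all sufficiently large $\rho$, $L^{\rm on}(K)\ge c_2\alpha\ell\rho/(2Bn)$.*

*Proof.* Let $Z$ be the tracker of an online policy. For slot $\nu$, put $V=+1$ if $Z\ge B(\nu+k+1-j)$ at the end of the slot, and $V=-1$ otherwise. Since $K<(k+1)B$,
$$\lambda(s)=j\quad\Longrightarrow\quad\sigma V(s)=1.\tag{8}$$

The variables $\Omega$ of different frames are independent, and they affect $Z$ only through the demand. Hence $I(A^T;Z^T)$ is at least the sum of $I(\Omega;V)$ over the complete frames, where $V$ now denotes the vector of signs in a frame. It suffices to prove that $I(\Omega;V)\ge c_2\alpha\ell\rho$ in each frame.

Fix a frame. Each $V(s)$ is a function of the levels in that frame up to slot $s$ and of randomness independent of $\Omega$.

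*Conditioning on the ladder.* Let $\mathbb P_i$ and $\mathbb E_i$ refer to conditioning on $\{\zeta=i,\ \tau_1<\dots<\tau_i\}$. For $i\ge1$ this event has probability $\alpha(2\rho)^{1-i}$.

Let $\Xi_i$ consist of $\sigma,\tau_1,\dots,\tau_{i-1}$ and the first $i-1$ digit groups of $\tau_i$. It determines whether $\tau_1<\dots<\tau_i$. Given $\Xi_i$, the other digits of $\tau_i$ are uniform. Let $\beta_i$ be group $i$ of $\tau_i$, and let $I_i=I(\beta_i;V\mid\Xi_i)$ under $\mathbb P_i$. The conditioning event and $\Xi_i$ are functions of $\Omega$, so
$$I(\Omega;V)\ge\alpha(2\rho)^{1-i}I_i.\tag{9}$$

Define $f_0=\mathbb E_0[\sigma V(\tau_1)]$ and, for $1\le i\le j$,
$$f_i=\mathbb E_i[\sigma V(\tau_{i+1})\mid\tau_{i+1}>\tau_i],\qquad g_i=\mathbb E_i[\sigma V(\tau_{i+1})\mid\tau_{i+1}<\tau_i].$$
By (8), $f_j=1$.

*Comparing $f_i$ with $g_i$.* Given $\Xi_i$, let $v(\beta)$ be the average of $\sigma V$ over the slots that agree with $\tau_i$ in the first $i-1$ groups and have group $i$ equal to $\beta$. Under $\mathbb P_i$, the demand does not depend on the fresh randomness used to generate $\tau_{i+1}$. Each of the two orderings has probability $1/2$. Lemma 4 and Jensen's inequality therefore give
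$$f_i-g_i\le\frac{2+6\sqrt{2I_i}}{\sqrt{N_i}}.\tag{10}$$

*Comparing $g_i$ with $f_{i-1}$.* Given $\Xi_i$, let $\psi(s)\in[-1,1]$ be the mean of $\sigma V(s)$ when the ladder has exactly the steps $\tau_1,\dots,\tau_{i-1}$. Then $f_{i-1}=\mathbb E_i\psi(\tau_i)$. Adding a step at $\tau_i$ does not affect earlier outputs, so
$$g_i=\mathbb E_i[\psi(\tau_{i+1})\mid\tau_{i+1}<\tau_i].$$

The condition $\tau_{i+1}<\tau_i$ leaves the law of $\Xi_i$ unchanged. Given this condition and $\Xi_i$, the remaining digits of $\tau_{i+1}$ are uniform, except that one uniformly chosen digit of group $i$ is zero. Their density with respect to the uniform law is $2/N_i$ times the number of zeros in that group. Under the uniform law, this density has mean $1$ and variance $1/N_i$. Thus
$$|g_i-f_{i-1}|\le1/\sqrt{N_i}.\tag{11}$$

*Conclusion.* Summing (10) and (11) yields
$$1-f_0\le\sum_{i=1}^j\frac{3+6\sqrt{2I_i}}{\sqrt{N_i}}.$$
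Take $\rho\ge144j^2$, so that the terms $3/\sqrt{N_i}$ sum to at most $1/4$. If $f_0\le1/2$, some $i$ must satisfy $I_i\ge N_i/(1152j^2)$. Then (9) gives
$$I(\Omega;V)\ge\frac{2^{1-j}}{1152j^2}\,\alpha\ell\rho.$$

For odd $k$, the demand under $\mathbb P_0$ does not depend on $\sigma$, so $f_0=0$. The only remaining case is even $k$ with $f_0>1/2$. There (2) gives
$$I(\Omega;V)\ge\mathbb P(\zeta=0)\frac{f_0^2}2\ge\frac1{16}\ge\frac{\alpha\ell\rho}{16}.\qquad∎$$

### E. Completion of the converse

Given small $r$, let $\rho$ be the largest integer with $N\le\frac12\log_2(1/r)$. Then $\ell\rho^j=\Theta(\log(1/r))$, so $\rho=\Theta(\Phi_k(r))$. Take
$$n=\lceil c_1\alpha\ell/(2Br)\rceil.$$
Since $2^N\le r^{-1/2}$ and $1/\alpha$ is bounded by a power of $\log(1/r)$, we have $n\ge2^N+j+2$ for small $r$. Proposition 1 gives $L^{\rm off}(B)\le r$. Proposition 2 gives $L^{\rm on}(K)\ge c_2\rho r/(2c_1)$. This proves Theorem 2. ∎

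**Remark 1.** Deleting an initial segment of uniformly distributed length from the first frame makes this demand stationary and ergodic. Both bounds persist, because conditioning on that length and on the first frame changes the mutual informations by a bounded amount.

## V. Proof of Theorem 3

Under squared error, the absence of efficient questions forces small correlation. We apply this fact to a chain of successively refined codes, and then use convexity to avoid paying for the finest ones.

### A. Efficient questions and correlation

**Lemma 5.** *Let $A$ be finite-valued, and suppose that $I(1_E;C)\le\kappa h(\mathbb P(E))$ for every event $E$ determined by $A$. Then every real function $W$ of $A$ satisfies*
$$\operatorname{Var}(\mathbb E[W\mid C])\le44^2\kappa\operatorname{Var}(W).$$
*Equivalently, the maximal correlation of $A$ and $C$ is at most $44\sqrt\kappa$.*

See Appendix C for the proof. The analogous statement for randomized functions of $A$, with mutual information in place of entropy, is classical; see [20]. Lemma 5 needs only deterministic bits, which is what allows us to bound the entropy of a code.

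### B. A chain of refinements

In Sections V-B and V-C the source is finite-valued, and rates and distortions are summed over time. Fix a process $C$ with
$$\|A-C\|^2\le D,\qquad D>0,\qquad I=I(A^T;C^T).$$
If $I=0$, the constant reproduction $\mathbb EA_t$ already has distortion at most $D$. So assume $I>0$.

Let $\Delta(r)$ be the least distortion of a causal code with entropy at most $r$. Up to relabeling, there are finitely many deterministic codes with conditional-mean decoders. By time sharing, $\Delta$ is convex and nonincreasing, and the minimum is attained.

Any code can be *refined* as follows: after each of its messages, answer $\kappa$-efficient questions until none remains. Do this separately for each value of $Q$, which we take to be independent of $(A,C)$ and include in the history. Extra conditioning cannot increase the contribution of the original messages to (6). By Lemma 2, the entropy grows by at most $I/\kappa$.

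Put $\epsilon_i=2^{-i-3}$ and $J=\frac43\cdot352^2\,I$.

**Lemma 6.** *For all $r\ge0$ and all integers $n\ge0$,*
$$\Delta(r+J)\le D+\left(\sum_{i=0}^{n-1}\epsilon_i\sqrt{\Delta(r)-\Delta(r+4^{i+1}J)}+\epsilon_n\sqrt{\Delta(r)}\right)^2.\tag{12}$$

*Proof.* Start with a code attaining $\Delta(r)$. Refine it successively with $\kappa_i=(\epsilon_i/44)^2$, for $i=0,\dots,n$. Code $i$ has entropy at most
$$r+\sum_{l\le i}I/\kappa_l\le r+4^iJ.$$
Let $Z^{(i)}_t$ be the conditional mean of $A_t$ given the history of code $i$ through time $t$, and put $D_i=\|A-Z^{(i)}\|^2$. The histories are nested, so
$$\Delta(r+4^iJ)\le D_i\le\Delta(r),\qquad \|Z^{(i+1)}-Z^{(i)}\|^2=D_i-D_{i+1}.\tag{13}$$

Let $x=\|C-Z^{(0)}\|$, and condition on the history of code $i$ through time $t$. Then $Z_t^{(i+1)}-Z_t^{(i)}$ is a centered function of $A^t$, and $C_t-Z_t^{(0)}$ is a function of $C_t$. No $\kappa_i$-efficient question remains. Lemma 5, followed by Cauchy–Schwarz over histories and times, gives
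$$\langle Z^{(i+1)}-Z^{(i)},\,C-Z^{(0)}\rangle\le\epsilon_i\sqrt{D_i-D_{i+1}}\;x.$$
In the same way, $\langle A-Z^{(n)},C-Z^{(0)}\rangle\le\epsilon_n\sqrt{D_n}\,x$.

Let $y$ be the expression in parentheses in (12). Adding these inequalities and using (13) gives $\langle A-Z^{(0)},C-Z^{(0)}\rangle\le xy$. Therefore
$$D\ge\|A-C\|^2\ge D_0-2xy+x^2\ge\Delta(r+J)-y^2.\qquad∎$$

### C. Achievability for finite alphabets

**Proposition 3.** *For every integer $n\ge1$,*
$$\Delta\big((n+1)^2J\big)\le(1+2^{-n})D.$$

*Proof.* Put $D^*=(1+2^{-n})D$ and $e(r)=\Delta(r)-D^*$. Suppose, to the contrary, that $e>0$ on $[0,(n+1)^2J]$.

The proof of Lemma 6, with a single refinement, gives $D_0\le D+\epsilon_0^2D_0$ before (13) is applied. Taking $r=0$, we obtain $\Delta(J)\le64D/63$. Thus
$$e(J)\le D/63.\tag{14}$$

Let $r\le(2n+1)J$. Since $e(r+n^2J)>0$, the function $\Delta$ decreases by at most $e(r)$ on $[r,r+n^2J]$. Convexity and monotonicity imply
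$$\Delta(r)-\Delta(r+s)\le e(r)\max\{1,\ s/(n^2J)\},\qquad s\ge0.$$
The sum in (12) is consequently at most
$$\sqrt{e(r)}\sum_{i=0}^{n-1}2^{-i-3}\Big(1+\frac{2^{i+1}}n\Big)\le\frac12\sqrt{e(r)}.$$
It follows that
$$\Delta(r+J)\le D+\tfrac12e(r)+2\epsilon_n^2\big(e(r)+D^*\big).$$
Since $2\epsilon_n^2=4^{-n}/32$ and $D^*\le3D/2$, this gives
$$e(r+J)\le\tfrac23e(r)-2^{-n-1}D.$$
Apply this at $r=J,2J,\dots,2nJ$ and use (14):
$$e\big((2n+1)J\big)\le(4/9)^nD/63-2^{-n-1}D<0.$$
This is a contradiction. ∎

### D. Achievability for general sources

We return to per-sample rates and distortions.

*Part 1.* Let $\|A-C\|^2\le TD$, and take $n=\lfloor\log_2(1/\eta)\rfloor+1$, so that $2^{-n}<\eta$. Choose finite-valued functions $\tilde A_t$ of $A_t$ with $\|A-\tilde A\|\le\theta$. Then $I(\tilde A^T;C^T)\le I(A^T;C^T)$.

Apply Proposition 3 to $\tilde A$. It gives a causal code with entropy at most $\frac43\cdot352^2(n+1)^2I(A^T;C^T)$ and with
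$$\|A-Z\|\le\theta+\sqrt{1+2^{-n}}\,\big(\sqrt{TD}+\theta\big).$$
For small $\theta$, the right side is at most $\sqrt{(1+\eta)TD}$. Taking the infimum over $C$ proves part 1.

*Part 2.* Let $\eta\le1/2$, and take a code with distortion at most $(1+\eta)D$. Put $s_t^2=\mathbb E(A_t-Z_t)^2$. Whenever $s_t>0$, append to the message the integer nearest to $(A_t-Z_t)/s_t$. Correcting $Z_t$ accordingly divides the distortion by at least four.

The appended integer has second moment at most $9/4$. By the maximum-entropy bound for integer variables [21], its entropy is at most
$$\tfrac12\log\big(2\pi e(\tfrac94+\tfrac1{12})\big)<2.$$
Use the extended code with probability $4\eta/3$. The distortion is then at most $(1-\eta)(1+\eta)D\le D$. Hence
$$R_T^{\rm c}(D)\le R_T^{\rm c}((1+\eta)D)+3\eta.$$
Apply part 1 with $\eta=\min\{R_T(D),1/2\}$ and enlarge $c$. If $R_T(D)=0$, let $\eta\to0$ instead. ∎

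### E. Converse

Let $(G_t)_{t\in\mathbb Z}$ be i.i.d. standard Gaussian variables, and define
$$A_t=\sum_{i\ge0}\frac{G_{t-i}}{i+1/2},\qquad W_t=\sum_{i\in\mathbb Z}\frac{G_{t-i}}{i+1/2}.$$
Their variances are $\pi^2/2$ and $\pi^2$. For every integer $m\ne0$, partial fractions give
$$\sum_{i\in\mathbb Z}\frac1{(i+1/2)(i+m+1/2)}=0.$$
Thus the $W_t$ are independent.

If $Z$ is nonanticipative, then $Z^t$ is independent of $(G_s)_{s>t}$. Hence $\mathbb E[A_t\mid Z^t]=\mathbb E[W_t\mid Z^t]$, and
$$\frac{\pi^2}2-\mathbb E(A_t-Z_t)^2\le\operatorname{Var}(\mathbb E[W_t\mid Z^t])\le\gamma_t:=\operatorname{Var}(\mathbb E[W_t\mid Z^T]).$$
By data processing, independence and the Gaussian rate-distortion formula,
$$I(A^T;Z^T)\ge\sum_tI(W_t;Z^T)\ge\sum_t\frac12\log\frac{\pi^2}{\pi^2-\gamma_t}\ge\frac1{2\pi^2}\sum_t\gamma_t.$$
Therefore
$$R_T^{\rm na}(D)\ge\frac{\pi^2/2-D}{2\pi^2}.\tag{15}$$

For a noncausal reproduction, divide time into blocks of length $n$. For each block disclose
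$$F=n^{-1/2}\sum_{s\text{ in the block}}G_s+G',$$
where $G'$ is an independent standard Gaussian variable. This conveys at most $\frac12\log2$ nats per block about the source.

The variance of $F$ is $2$. Its covariance with the $t$-th source sample in the block is
$$n^{-1/2}\sum_{i=0}^{t-1}\frac1{i+1/2}\ge n^{-1/2}\log(2t+1).$$
For $t\ge n/2$, linear estimation from $F$ thus reduces the error by at least $(\log^2n)/(2n)$. Setting
$$D_n=\frac{\pi^2}2-\frac{\log^2n}{4n},$$
we obtain $R_T(D_n)\le1/n$. On the other hand, (15) gives
$$R_T^{\rm na}\big((1+\tfrac1n)D_n\big)\ge\frac{\log^2n-2\pi^2}{8\pi^2n}.$$
This proves part 3. ∎

## VI. Conclusions and Discussion

For every demand process, the minimum leakage of a battery is determined up to a logarithmic factor by a classical rate-distortion function. Theorem 2 gives the exact worst-case order of that factor as the battery is enlarged. Under squared error, causal codes come within a constant factor of Shannon's rate for every source, once any fixed relative increase in distortion is allowed. With no increase, the worst-case factor is $\log^2(1/R)$ at small rates $R$.

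The battery policies are deterministic, and Theorem 1 controls the entropy of the readings themselves. The guarantee therefore also bounds the additional information gained by an observer who has arbitrary side information.

Our constructions require the law of the source, and we have not addressed their computational cost. The constant in Theorem 3 is large and has not been optimized. It also remains open whether the enlargement in Property 2 has the smallest possible order, since Theorem 2 treats fixed $k$.

## Appendix A: Proof of Property 3

Let $C$ be the tracker of a policy with battery $B$. Draw $\hat A$ from the conditional law of $A^T$ given $C^T$, conditionally independently of $A^T$. Then $\hat A$ has the law of $A^T$, and it lies in the sup-norm ball of radius $B$ about $A^T$.

A law supported on a set of reference probability $p$ has relative entropy at least $\log(1/p)$. Thus
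$$T\varphi_T(B)\le I(A^T;\hat A)\le I(A^T;C^T)\le TL_T.$$

Conversely, given $A^T$, draw $\hat A$ from the marginal law of $A^T$ conditioned on that ball. Using this marginal law as the reference distribution gives $I(A^T;\hat A)\le T\varphi_T(B)$. The sequence $\hat A_t+B$ is a $2B$-tracker up to time $T$. Apply Lemma 1, and put $Y_t=X_t$ after time $T$. ∎

## Appendix B: Proof of Lemma 4

Let $b_1,\dots,b_m$ be the digits of $\beta$. Put $\varepsilon_u=1-2b_u$, $I=I(\beta;v)$ and $\mu_u=\mathbb E[\varepsilon_u\mid v,b^{u-1}]$. By (2), independence of the digits and the chain rule,
$$\sum_u\mathbb E\mu_u^2\le2I.\tag{16}$$

Let $a_u$ be the average of $v$ over the words beginning with $b^u$. Then $a_u=a_{u-1}+\varepsilon_uw_u$, where $w_u$ is determined by $(v,b^{u-1})$.

If digit $u$ is flipped, then $\operatorname{sgn}(\beta'-\beta)=\varepsilon_u$, and the conditional mean of $v(\beta')$ is $a_{u-1}-\varepsilon_uw_u$. The expectation in the lemma therefore equals
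$$\frac1m\sum_u\big(\mathbb E[\mu_ua_{u-1}]-\mathbb Ew_u\big).$$
Put $x^2=\sum_u\mathbb Ew_u^2$. By (16) and Cauchy–Schwarz, this expression is at most $(\sqrt{2I}+x)/\sqrt m$.

To bound $x$, sum the identity
$$a_u^2-a_{u-1}^2=w_u^2+2\varepsilon_ua_{u-1}w_u$$
and take expectations. Since $|a_u|\le1$, (16) gives $x^2\le1+2\sqrt{2I}\,x$. Hence $x\le1+2\sqrt{2I}$, which proves the lemma. ∎

## Appendix C: Proof of Lemma 5

Here $\|\cdot\|_2$ is the $L^2$ norm of a random variable. Subtract a constant so that zero is a median of $W$. For $a>0$, put
$$p_a=\mathbb P(W>a)\le\tfrac12,\qquad q_a=\mathbb P(W>a\mid C).$$
Values of $a$ with $p_a=0$ contribute nothing below. By hypothesis and (1), the binary relative entropy satisfies
$$\mathbb E\,\mathrm{KL}(q_a\|p_a)\le2\kappa p_a\log(1/p_a).\tag{17}$$
Write $q_a-p_a=u_a+v_a$, where
$$u_a=(q_a-p_a)1_{\{q_a>e\sqrt{p_a}\}}.$$

*The large part.* If $q>e\sqrt p$, then
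$$\mathrm{KL}(q\|p)\ge q\log\frac q{ep}\ge\frac q2\log\frac1p.$$
Thus $0\le u_a\le1$ and, by (17), $\mathbb Eu_a\le4\kappa p_a$. It follows that
$$\Big\|\int_0^\infty u_a\,da\Big\|_2^2\le4\kappa\int_0^\infty\!\!\int_0^\infty\min(p_a,p_b)\,da\,db=4\kappa\|W_+\|_2^2.$$

*The small part.* We have $\mathrm{KL}(q\|p)\ge(q-p)^2/(2\max(p,q))$. Using (17) and $p^{1/4}\log(1/p)\le4/e$, we obtain
$$\|v_a\|_2^2\le4e\kappa p_a^{3/2}\log(1/p_a)\le16\kappa p_a^{5/4}.$$
Chebyshev's inequality gives $p_a\le\min\{1,\|W_+\|_2^2/a^2\}$. Therefore
$$\Big\|\int_0^\infty v_a\,da\Big\|_2\le4\sqrt\kappa\int_0^\infty p_a^{5/8}\,da\le20\sqrt\kappa\,\|W_+\|_2.$$

Since $\mathbb E[W_+\mid C]-\mathbb EW_+=\int_0^\infty(u_a+v_a)\,da$, this variable has norm at most $22\sqrt\kappa\,\|W_+\|_2$. The same bound holds for $W_-$.

A median lies within one standard deviation of the mean, so $\|W\|_2^2\le2\operatorname{Var}(W)$. Hence
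$$\|W_+\|_2+\|W_-\|_2\le\sqrt2\,\|W\|_2\le2\sqrt{\operatorname{Var}(W)}.$$
Combining the bounds gives $\|\mathbb E[W\mid C]-\mathbb EW\|_2\le44\sqrt{\kappa\operatorname{Var}(W)}$. ∎
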